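\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\vD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dw}{\mathcal{D}^{\mathrm{wk}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sH}{\mathsf{H}}
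\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Id}{Id}

\title[Morse Decomposition via Good Filtrations]{Morse Decomposition for $\D$-Module Categories via Good Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGerty and Nevins showed that a Kirwan-Ness stratification of a cotangent stack induces a recollement of the category of twisted $\D$-modules, and that the six functors involved preserve finiteness. We give a short proof that uses no microlocalization, deformation quantization, or symplectic slices. The adjoints are obtained by truncating the weights of an associated graded complex and lifting the truncation. The necessary orthogonality comes from a computation with the Euler vector field.
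\end{abstract}

\maketitle

\section{Introduction}
Let a reductive group $G$ act on a smooth variety $X$. Geometric invariant theory cuts the unstable locus of $T^*X$ into Kirwan-Ness strata, each swept out by the attracting set of a one-parameter subgroup. McGerty and Nevins \cite{MN} discovered that equivariant $\D$-modules decompose along these strata. Restriction to the complement of a closed union of strata has adjoints on both sides, and both adjoints preserve coherence, although no holonomicity is assumed.

\vspace{.5em}

The purpose of this paper is to prove their theorem using only good filtrations and weights of coherent sheaves.

\subsection{Microlocal Categories and KN Strata}
Let $\cY$ be a smooth stack with an open cover by \emph{charts} $X/G$ as above. Let $\D(\cY,c)$ be the unbounded dg category of twisted $\D$-modules on $\cY$; on each chart the twist is a character of $\fg=\operatorname{Lie}(G)$. An object is \emph{coherent} if on each chart it is bounded with coherent cohomology.

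For a closed conical $\cK\subseteq T^*\cY$, let $\D(\cY,c)_\cK$ be the subcategory of objects \emph{microsupported} in $\cK$: on each chart, all coherent submodules of their cohomologies have singular support in $\cK$. The category attached to $\cU=T^*\cY\sm\cK$ is the quotient
\[
\D(\cU,c)=\D(\cY,c)/\D(\cY,c)_\cK .
\]
Its coherent objects are, as in \cite{MN}, the images of coherent objects. We fix a Kirwan-Ness (KN) stratification of $T^*\cY$; the definition is recalled in Section \ref{sec:KN}.

\subsection{The Recollement Theorem}
Take closed unions of strata $\cK\subseteq\cK'$, with complements $\cU\supseteq\cU^\circ$, and put $\cZ=\cU\sm\cU^\circ$. Write $j^*\colon\D(\cU,c)\to\D(\cU^\circ,c)$ for the quotient functor and $i_*\colon\D(\cU,c)_\cZ\to\D(\cU,c)$ for the inclusion of its kernel.

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item There is an adjoint triple $(j_!,j^*,j_*)$.
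\item There is an adjoint triple $(i^*,i_*,i^!)$.
\item All six functors are continuous and preserve coherence. The functors $j_!,j^*,i^*,i_*$ preserve compactness. If $\cY$ is quasi-compact, so do $j_*$ and $i^!$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:recollement}
These functors form a recollement: $j_!$, $j_*$ and $i_*$ are fully faithful, $j^*i_*=0$, and there are exact triangles
\[
i_*i^!\to\Id\to j_*j^*\xrightarrow{[1]},\qquad j_!j^*\to\Id\to i_*i^*\xrightarrow{[1]}.
\]
\end{thm}

For a single chart $\cY=X/G$ these are Theorems 1.1 and 1.2 of \cite{MN} in full. The twist is arbitrary, $X$ need not be affine, and the moment map need not be flat.

For several charts we spell out two points that \cite{MN} does not. First, we understand the matching of strata on overlaps to respect their limit maps. Second, when $\cY$ is not quasi-compact, boundedness is meant chart by chart, and we do not assert that $j_*$ and $i^!$ preserve compactness. Section \ref{sec:examples} shows that the theorem is false without these provisos.

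\subsection{Method}
We work mostly with \emph{weakly} equivariant coherent complexes $M$ on $X$. Let $K\subseteq T^*X$ be a closed union of strata. There are three ingredients.
\begin{enumerate}
\item Changing $\gr M$ along $K$ makes its weights on the strata of $K$ as negative as we like (Section \ref{sec:weights}).
\item This change lifts to a morphism $M\to M^r$ of coherent complexes of $\D$-modules (Section \ref{sec:lattices}).
\item A \emph{strongly} equivariant complex microsupported in $K$ and with very negative weights is zero (Section \ref{sec:euler}).
\end{enumerate}
It follows formally that $M^r$ computes $j_*j^*$ on a set of compact generators, and duality gives $j_!j^*$. All strata are treated at once, and no computation takes place in a quotient category.

\subsection{Antecedents and Related Work}
The proof in \cite{MN} compares the quotient categories with modules over deformation quantizations. It then passes to \'etale symplectic slices, using a microlocal \v{C}ech theory, and applies the vanishing theorem of \cite{McN}. We use none of these steps and no result of either paper. We do owe to \cite{McN} the idea that strong equivariance pins down the weights of an unstably supported module. Proposition \ref{prop:detect} is our substitute for that vanishing theorem, and is akin to the Kashiwara equivalence of \cite{BDMN}. Earlier forms of Theorem \ref{thm:main} are due to Drinfeld--Gaitsgory \cite{DG}, where duality is also used to pass between $j_*$ and $j_!$, and to Braden--Proudfoot--Webster \cite{BPW}.

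Ingredient (1) is not new. It is a part of Halpern-Leistner's window theorem \cite{HL} (see also \cite{BFK}), which builds on Teleman's weight argument \cite{Te}. We prove the part we need. Ingredient (2) is an instance of the principle that semiorthogonal decompositions deform (cf.\ \cite{BOR}), and we prove it by elementary modifications in the manner of Langton \cite{La}. The functor used in (3) is a local form of hyperbolic restriction \cite{Br}, whose effect on characteristic cycles is studied for linear actions in \cite[Appendix B]{Dr}.

P\u{a}durariu--Toda \cite{PT} propose categories of coherent sheaves defined by weight conditions as classical limits of $\D$-module categories, and prove a coherent analogue of the Morse decomposition for Higgs bundles; see also \cite{BPT,To}. For $\D$-modules themselves, we know of no proof of Theorem \ref{thm:main} other than that of \cite{MN}.

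\subsection*{Conventions}
The ground field $\C$ is algebraically closed of characteristic zero, and varieties are separated. Functors are derived, $\Hom$ is the complex of morphisms, and ``continuous'' means colimit-preserving. We write ${}^\perp\mathcal{A}$ and $\mathcal{A}^\perp$ for the left and right orthogonals of a subcategory $\mathcal{A}$. Groups act on functions by $(gf)(x)=f(g^{-1}x)$.

\section{KN Stratifications and Weights Along a Stratum}\label{sec:weights}
This section is purely commutative.

\subsection{Kirwan-Ness Strata}\label{sec:KN}
Of the axioms in \cite[Definition 2.1]{MN} we need only the following.

\begin{defn}\label{def:KN}
A \emph{KN stratification} of $T^*X$ is a finite partition into locally closed subvarieties $S_1,S_2,\dots$, with every $S_1\cup\dots\cup S_m$ closed, in which each stratum $S$ has the following form. There is a cocharacter $\beta$ of $G$, with centralizer $L$ and parabolic $P=\{g:\lim_{t\to0}\beta(t)g\beta(t)^{-1}\text{ exists}\}$, and an $L$-stable open subset $Z$ of the fixed locus $(T^*X)^\beta$, such that the action map identifies
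\[
S\cong G\times_PY,\qquad Y=\{y\in T^*X:\textstyle\lim_{t\to 0}\beta(t)y\in Z\}.
\]
\end{defn}

The semistable locus counts as a stratum, with $\beta$ trivial. The limit map $\pr\colon Y\to Z$ is an affine space bundle. After subdividing strata, we assume that $L$ permutes the components of $Z$ transitively.

All these sets are conical. Indeed, $Y$ is dense in the attracting set of a union of components of $(T^*X)^\beta$, so $\overline S$ is conical. Hence so are closed unions of strata, and their differences. Finally, $Z$ is open and closed in $S^\beta$, so $Z$ and $Y$ are conical.

Let $\mu\colon T^*X\to\fg^*$ be the moment map. Call a $G$-stable open set $X'\subseteq X$ \emph{saturated} if, for every stratum,
\[
\pr\big(Y\cap\mu^{-1}(0)\cap T^*X'\big)\subseteq T^*X' .
\]
The set $X$ is saturated, and so are finite intersections of saturated sets. A KN stratification of $T^*\cY$ is a partition given on each chart by the pieces $(S\cap\mu^{-1}(0))/G$ of a KN stratification of $T^*X$, with limit maps that match on overlaps. We use only one consequence of this matching: \emph{the overlap of two charts is saturated in each of them.} A reader interested in one chart may take $X'=X$ throughout.

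\subsection{Top Weights}
For a smooth $G\times\Gm$-variety $W$, let $\Coh(W)$ be the bounded derived category of equivariant coherent sheaves. Here $\Gm$ dilates cotangent fibers. We call its weights \emph{degrees}, and reserve the word \emph{weight} for $\beta$.

Fix a stratum $S$, of codimension $d$ and with normal bundle $\cN$. The algebra $\pr_*\cO_Y$ has weights $\le0$, with $\cO_Z$ in weight $0$. The bundle $\cN^*|_Z$ and the nilradical $\mathfrak n$ of $\operatorname{Lie}(P)$ have weights $>0$. Let $\eta$ be the weight of $\det\cN^*|_Z$. For $E\in\Coh(S)$ write
\[
\Psi(E)=\pr_*(E|_Y)=\bigoplus_k\Psi_k(E)
\]
for the weight decomposition. Restriction identifies $G$-equivariant sheaves on $S$ with $P$-equivariant sheaves on $Y$, so $\Psi_k$ is $t$-exact. Let $\tp E$ be the largest weight in the cohomology of $E|_Z$, or $-\infty$ if there is none. For a complex on a neighborhood of $S$, both $\Psi$ and $\tp$ refer to its derived restriction to $S$.

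\begin{lemma}\label{lem:top}
Let $E,E'\in\Coh(S)$.
\begin{enumerate}
\item For $k\ge\tp E$ we have $\Psi_k(E)\cong(E|_Z)_k$. Thus $\tp E$ is the largest $k$ with $\Psi_k(E)\neq0$.
\item If all weights of $E|_Z$ exceed $\tp E'$, then $\Hom(E,E')=0$.
\item If $k=\tp E$ is finite, there is a morphism $E^+\to E$ inducing an isomorphism on $\Psi_k$, with $E^+|_Z$ of pure weight $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $\pr_*\cO_Y$ by its ideals of weight $\le -a$ and tensor with the perfect complex $E|_Y$. This gives $\Psi_k(E)$ a finite filtration with subquotients $(\pr_*\cO_Y)_{-a}\otimes(E|_Z)_{k+a}$, $a\ge0$.

(2) By (1), $\Gamma(Y,E^\vee\otimes E')$ has negative weights. So does its $\mathfrak n$-cohomology, because $\mathfrak n^*$ does. The $L\times\Gm$-invariants of this cohomology, which compute $\Hom(E,E')$, therefore vanish.

(3) Represent $E$ by a bounded complex $E^\bullet$ of coherent sheaves. Since $P$ does not lower weights, $\Psi_{\ge k}(E^\bullet)$ is a $P\times\Gm$-equivariant complex of coherent sheaves on $Z$. By (1) its cohomology has pure weight $k$. Define $E^+\to E$ to be the morphism whose restriction to $Y$ is the multiplication map $\pr^*\Psi_{\ge k}(E^\bullet)\to E^\bullet|_Y$. It is an isomorphism on $\Psi_k$, by (1) applied to $E^+$.
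\end{proof}

\subsection{Truncation}
Fix $w\in\Z$. Let $W\subseteq T^*X$ be an open union of strata, and let $K$ be a union of strata that is closed in $W$. Call $A\in\Coh(W)$ \emph{low} if $\tp A<w$ along every stratum of $K$.

\begin{prop}[cf.\ \cite{HL}]\label{prop:truncate}
Every $F\in\Coh(W)$ fits in an exact triangle $B\to F\to A$ in $\Coh(W)$ such that $A$ is low, $B$ is supported on $K$, and $B$ is left orthogonal to all low objects.
\end{prop}

\begin{proof}
We induct on the number of strata in $K$, taking $B=0$ if there are none. Choose a stratum $S\subseteq K$ that is closed in $W$, with inclusion $\sigma$ and ideal $I$. Since $\sigma^!=\det\cN[-d]\otimes\sigma^*$, we have $\tp\sigma^!F=\tp F-\eta$. Call an object $\sigma_*E$ \emph{high} if all weights of $E|_Z$ are at least $w-\eta$. By adjunction and Lemma \ref{lem:top}(2), high objects are left orthogonal to low ones.

\emph{Extension across $S$.} By induction there is a triangle $B^\circ\to F|_{W^\circ}\to A^\circ$ of the required kind on $W^\circ=W\sm S$. Extend $B^\circ$ to $B_0\in\Coh(W)$ and set $B_n=I^n\otimes B_0$. Deligne's formula \cite{De} says that
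\[
\varinjlim_n\Hom(B_n,F')\cong\Hom(B^\circ,F'|_{W^\circ})\qquad\text{for }F'\in\Coh(W).
\]
The cone of $B_{n+1}\to B_n$ is $\sigma_*(\Sym^n\cN^*\otimes\sigma^*B_0)$, which is high for all $n\geq n_0$, say. For low $F'$ the direct system is thus constant from $n_0$ on, and its limit is zero. So $B_n$ is left orthogonal to all low objects once $n\ge n_0$. Taking $F'=F$, we can choose such an $n$ for which $B^\circ\to F|_{W^\circ}$ extends to $B_n\to F$. The cone $F_1$ of this map is low along all strata of $K$ other than $S$.

\emph{Lowering weights along $S$.} Suppose $\tp F_1\ge w$. Put $k=\tp\sigma^!F_1$ and $E=(\sigma^!F_1)^+$. Then $\sigma_*E$ is high, and $E\to\sigma^!F_1$ is adjoint to a map $\varphi\colon\sigma_*E\to F_1$. In
\[
E\longrightarrow\sigma^!\sigma_*E\xrightarrow{\ \sigma^!\varphi\ }\sigma^!F_1
\]
the composite is an isomorphism on $\Psi_l$ for all $l\ge k$. So is the first arrow: its cone is built from shifts of the sheaves $\bigwedge^p\cN\otimes H^q(E)$ with $p\ge1$, which have $\tp<k$. Hence so is $\sigma^!\varphi$, and $\tp\cone(\varphi)<\tp F_1$.

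Repeating this step finitely often gives $F_1\to A$ with $A$ low. The fiber $B$ of $F\to A$ is an iterated extension of $B_n$ and high objects, as required.
\end{proof}

\section{Weakly Equivariant $\D$-Modules and Lattices}\label{sec:lattices}
We first collect the standard facts about equivariant $\D$-modules that we use. None of them involves a stratification. We then lift Proposition \ref{prop:truncate} to $\D$-modules.

\subsection{Weak and Strong Equivariance}\label{sec:standard}
A \emph{weakly equivariant} module is a $G$-equivariant quasicoherent sheaf with an equivariant action of $\D_X$. An element $\xi\in\fg$ acts on it in two ways, through $G$ and through its vector field. The first action minus the second is a $\D_X$-linear operator $\epsilon_\xi$. The module is \emph{$(G,c)$-equivariant} if $\epsilon_\xi=c(\xi)$ for all $\xi$; its singular support then lies in $\mu^{-1}(0)$. Let $\Dw(X)$ be the derived category of weakly equivariant modules.

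The modules $\D_X\otimes\cV$, with $\cV$ an equivariant vector bundle, generate $\Dw(X)$, since every equivariant coherent sheaf is a quotient of some $\cV$ \cite{Th}. They corepresent the functors $\Gamma(X,\cV^\vee\otimes-)^G$. As $\D_X$ has finite homological dimension, every coherent object $M$ is a summand of a finite complex of them. Thus $\Hom(M,-)$ is continuous and has finite cohomological amplitude. Coherent objects extend from any $G$-stable open subset to $X$.

Duality $\vD M=\mathcal{H}om_{\D_X}(M,\D_X)\otimes\omega_X^{-1}[\dim X]$ is an anti-involution of the coherent objects of $\Dw(X)$. It preserves singular support \cite[Section 2.6]{HTT}. It carries $\epsilon_\xi$ to $-\epsilon_\xi$, so the dual of a $(G,c)$-equivariant module has $(G,-c)$-equivariant cohomology.

The category $\D(X/G,c)$ is the derived category of \emph{equivariant complexes}; see \cite{BL} and \cite[Section 7.6]{BD}. These are complexes of weakly equivariant modules with anticommuting $\D_X$-linear homotopies $\iota_\xi$, linear and equivariant in $\xi$, such that $[d,\iota_\xi]=\epsilon_\xi-c(\xi)$. (The twist enters only through this scalar.) The heart consists of the $(G,c)$-equivariant modules.

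Forgetting the homotopies is a continuous, conservative, $t$-exact functor $\oblv$ to $\Dw(X)$. Its left and right adjoints are the Chevalley complexes of the $\fg$-action $\epsilon-c$:
\[
\textstyle\ind M=\bigwedge^\bullet\fg\otimes M,\qquad
\coind M=\bigwedge^\bullet\fg^*\otimes M\cong\ind(\det\fg^*\otimes M)[-\dim\fg].
\]
In particular:
\begin{itemize}
\item $\oblv\coind M$ has a finite filtration with subquotients $\bigwedge^p\fg^*\otimes M[-p]$.
\item $\ind$ and $\coind$ preserve coherence, do not enlarge microsupport, and commute with restriction to $G$-stable open sets.
\item The objects $\ind M$ with $M$ coherent are compact generators of $\D(X/G,c)$, and so are the objects $\coind M$. Hence compact objects are coherent.
\end{itemize}

\subsection{Lifting Triangles}
Let $\cR=\bigoplus_p\hbar^p\,\D_X^{\le p}$ be the Rees algebra of the order filtration. A \emph{lattice} is an object $\wt M$ of the derived category of graded $G$-equivariant quasicoherent $\cR$-modules that has bounded, coherent cohomology. We allow $\hbar$-torsion. A lattice has two specializations,
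\[
M=\wt M/(\hbar-1)\in\Dw(X),\qquad \gr\wt M=(\cR/\hbar)\otimes_\cR\wt M\in\Coh(T^*X),
\]
and $SS(M)$ lies in the support of $\gr\wt M$. Every coherent $M$ has a lattice: represent it by a bounded complex of coherent modules and choose compatible $G$-stable good filtrations. The twist $(-n)$ raises degrees by $n$ and does not affect weights.

\begin{prop}\label{prop:lift}
Let $\wt M$ be a lattice, and let $B\to\gr\wt M\to A$ be an exact triangle in $\Coh(T^*X)$ with $\Hom(B,A(-n))=0$ for all $n>0$. Then this triangle is obtained by applying $\gr$ to an exact triangle of lattices $\wt B\to\wt M\to\wt A$.
\end{prop}

\begin{proof}
We regard $A$ as a complex of $\cR$-modules by restriction of scalars, which is right adjoint to $\gr$. The counit $\gr A\to A$ has fiber $A(-1)[1]$.

Starting from $\wt M_0=\wt M$, we construct lattices $\wt M_n$ with exact triangles
\[
B\xrightarrow{s_n}\gr\wt M_n\to A(-n).
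\]
Let $\wt M_{n+1}$ be the fiber of the adjoint map $\wt M_n\to A(-n)$. The octahedral axiom for $\gr\wt M_n\to\gr A(-n)\to A(-n)$ gives an exact triangle
\[
A(-n-1)\to\gr\wt M_{n+1}\xrightarrow{r_{n+1}}B\to A(-n-1)[1]
\]
such that $s_nr_{n+1}$ is the natural map $\gr\wt M_{n+1}\to\gr\wt M_n$. The last arrow is zero by hypothesis, so $r_{n+1}$ has a section $s_{n+1}$. Its cone is $A(-n-1)$, which completes the inductive step.

Let $\wt B$ be the homotopy limit of the $\wt M_n$. It is computed degree by degree, because taking the degree $p$ part has the left adjoint $\cR(-p)\otimes_{\cO_X}-$. The degrees occurring in $A$ are bounded below. So the tower is eventually constant in each degree, and the degrees occurring in $\wt B$ are bounded below.

The composite $\gr\wt B\to\gr\wt M_n\xrightarrow{r_n}B$ is independent of $n\ge1$. In any given degree both arrows are isomorphisms for large $n$. Thus $\gr\wt B\cong B$, compatibly with the maps to $\gr\wt M$. Finally, $H^i(\wt B)/\hbar$ embeds in $H^i(B)$. By the graded Nakayama lemma, $H^i(\wt B)$ is coherent and vanishes whenever $H^i(B)$ does. So $\wt B$ is a lattice, and we take $\wt A=\cone(\wt B\to\wt M)$.
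\end{proof}

\section{The Euler Vector Field Near a Stratum}\label{sec:euler}
Throughout this section $K\subseteq T^*X$ is a closed union of strata and $X'\subseteq X$ is saturated. We attach to a complex of $\D$-modules on $X'$ an analogue of $\Psi_k$ that does not depend on a lattice.

\subsection{Coordinate Patches}
Let $S$ be a stratum, let $z\in Z\cap T^*X'$, and let $x\in X'$ be the image of $z$. A \emph{patch at $z$} is a $\beta$-stable affine open set $V$ with $x\in V\subseteq X'$, together with \'etale coordinates $x_1,\dots,x_n$ of weights $a_1,\dots,a_n$, such that $O^+=\cO(V)/(x_i:a_i>0)$ has no positive weights.

Patches exist. By Sumihiro's theorem \cite{Su}, $x$ has a $\beta$-stable affine neighborhood in $X'$. Any closed $\beta$-stable subset missing the fixed point $x$ can be removed from it by inverting a function of weight zero. Lift a weight basis of $\mathfrak m_x/\mathfrak m_x^2$ to weight vectors $x_i$, and remove the locus where they are not \'etale coordinates. The elements of positive weight in $O^+$ now lie in every power of $\mathfrak m_x$. So the ideal they generate vanishes near $x$, and we remove its support.

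Given a patch, let $D=\bigoplus_kD_k$ be the ring $\Gamma(V,\D_X)$, graded by weight and filtered by order. Put $v_i=x_i$ if $a_i>0$ and $v_i=\partial_i$ if $a_i<0$, and consider the right $D$-module
\[
J=D\Big/\sum_{a_i\ne0}v_iD .
\]
The $v_i$ commute, have positive weight, and their symbols form a regular sequence. Hence $\gr J=O^+[\xi_i:a_i\ge0]$, where $\xi_i$ is the symbol of $\partial_i$. This ring has no positive weights, which has two consequences. First, $\gr J$ is the ring of functions on the attracting locus of $T^*V$. Second, $\sum v_iD=D_{>0}D$, so $J$ is a $(D_0,D)$-bimodule.

For coherent $M\in\Dw(X')$ define left $D_0$-modules
\[
\sH^i_k(M)=H^i\big(J\otimes_D\Gamma(V,M)\big)_k ,
\]
where the tensor product is derived. They are finitely generated, since $\gr D_0$ is a finitely generated algebra over which each $\gr D_k$ is finite. The point $z$ determines a point of $\Spec\gr D_0$. Call a finitely generated $D_0$-module \emph{negligible} if its characteristic variety misses this point. Negligible modules form a Serre subcategory.

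The stalk $\Psi_k(F)_z$ makes sense for $F\in\Coh(T^*X')$, because $\pr^{-1}(Z\cap T^*X')\subseteq T^*X'$.

\begin{lemma}\label{lem:compare}
Let $\wt M$ be a lattice for $M$, and suppose that $\Psi_k(\gr\wt M)_z$ has at most one nonzero cohomology group. Then $\sH^i_k(M)$ is negligible if and only if $H^i\big(\Psi_k(\gr\wt M)\big)_z=0$.
\end{lemma}

\begin{proof}
Resolve $\Gamma(V,\wt M)$ by finitely generated free modules, graded by degree and by weight. This represents $(J\otimes_D\Gamma(V,M))_k$ by a complex of $D_0$-modules with good filtrations. Its spectral sequence is linear over $\gr D_0$ and converges to $\gr\sH^*_k(M)$. Localized at $z$, the first page is $H^*(\Psi_k(\gr\wt M))_z$, and the hypothesis leaves no room for differentials.
\end{proof}

\subsection{Strong Equivariance Selects One Weight}
Write $c(\beta)$ for the value of $c$ on $d\beta(1)$, and set
\[
r=\sum_{a_i<0}|a_i|,\qquad\kappa=c(\beta)+r .
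\]

\begin{lemma}\label{lem:euler}
If $N$ is a coherent $(G,c)$-equivariant module, then $\sH^*_k(N)=0$ unless $k=\kappa$.
\end{lemma}

\begin{proof}
The vector field of $\beta$ is $\theta=\sum a_ix_i\partial_i$, and
\[
\theta-r=\sum_{a_i>0}a_ix_i\partial_i+\sum_{a_i<0}a_i\partial_ix_i\in\sum v_iD .
\]
On any graded $D$-module $F$, the weight operator minus $\theta$ is a natural $D$-linear endomorphism $\epsilon$. For $u\in D_p$ and $m\in F_q$ we have, in $J\otimes_DF$,
\[
r\,u\otimes m=\theta u\otimes m=u\otimes(\theta+p)m=(p+q)\,u\otimes m-u\otimes\epsilon m .
\]
So $1\otimes\epsilon$ acts by $k-r$ in weight $k$. Now let $F$ be a graded free resolution of $\Gamma(V,N)$. Then $\epsilon$ lifts the scalar $c(\beta)$, hence is homotopic to it. Therefore $k-r-c(\beta)$ annihilates $\sH^*_k(N)$.
\end{proof}

\begin{prop}\label{prop:detect}
Let $M\in\Dw(X')$ be nonzero and coherent, with $(G,c)$-equivariant cohomology and $SS(M)\subseteq K$. Then there are a stratum $S\subseteq K$ with $c(\beta)\in\Z$ and a point $z\in Z\cap T^*X'$ such that, for any patch at $z$, some $\sH^i_\kappa(M)$ is not negligible.
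\end{prop}

\begin{proof}
Let $S$ be the last stratum that meets $SS(M)$. Delete the earlier strata from $T^*X'$, so that the inclusion $\sigma$ of $S$ is closed and $SS(M)\subseteq S$. Being $G$-stable, $SS(M)$ meets $Y$. It is closed and lies in $\mu^{-1}(0)$, and $X'$ is saturated, so it contains a point $z\in Z$.

Let $N$ be a cohomology module of $M$, with a $G$-stable good filtration. The powers of the ideal of $S$ give $\gr N$ a finite filtration with subquotients $\sigma_*E_m$, where the $E_m$ are equivariant coherent sheaves on $S$. If every $\Psi(E_m)_z$ vanishes, then every $\sH^i_k(N)$ is negligible by Lemma \ref{lem:compare}.

Otherwise, and in particular if $z\in SS(N)$, let $k$ be the largest weight occurring in any $\Psi(E_m)_z$. We have
\[
\textstyle H^{-p}(\sigma^*\sigma_*E_m)=\bigwedge^p\cN^*\otimes E_m .
\]
Over the graded local ring $(\pr_*\cO_Y)_z$, the module $\Psi(\cN^*)_z$ is free on $d$ generators whose weights are positive and add up to $\eta$. So only $p=d$ contributes to weight $k+\eta$:
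\[
\Psi_{k+\eta}(\sigma_*E_m)_z\cong\Psi_k(E_m)_z[d].
\]
It follows that $H^i(\Psi_{k+\eta}(\gr N))_z$ is nonzero exactly for $i=-d$. By Lemma \ref{lem:compare}, $\sH^i_{k+\eta}(N)$ is non-negligible exactly for $i=-d$. Lemma \ref{lem:euler} now forces $k+\eta=\kappa$; in particular $c(\beta)\in\Z$.

In both cases $\sH^i_\kappa(N)$ is negligible for $i\neq-d$. Hence $\sH^{q-d}_\kappa(M)\cong\sH^{-d}_\kappa(H^qM)$ modulo negligible modules. Choose $q$ with $z\in SS(H^qM)$.
\end{proof}

Let $\cL_w(X')$ consist of the coherent $M\in\Dw(X')$ such that $\sH^i_k(M)$ is negligible for all $i$, all $k\ge w$, and all patches in $X'$ attached to strata of $K$. It is closed under shifts and cones, and restriction maps $\cL_w(X)$ to $\cL_w(X')$. Fix $w\in\Z$ such that, for each stratum of $K$ with $c(\beta)\in\Z$,
\begin{equation}\label{eq:w}
\textstyle w+a\le c(\beta)\quad\text{for every weight $a$ of $\bigwedge^\bullet\fg^*$}.
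\end{equation}

\begin{corollary}\label{cor:vanish}
If $M\in\cL_w(X')$ and $SS(M)\subseteq K$, then $\coind M=0$.
\end{corollary}

\begin{proof}
Consider a patch attached to a stratum of $K$ with $c(\beta)\in\Z$. The module $\sH^i_\kappa(\bigwedge^p\fg^*\otimes M)$ is a sum of modules $\sH^i_{\kappa-a}(M)$. These are negligible, since $\kappa-a\ge w$ by \eqref{eq:w}. So every $\sH^i_\kappa(\oblv\coind M)$ is negligible. Apply Proposition \ref{prop:detect} to $\oblv\coind M$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:recollement}}\label{sec:proof}

\subsection{Strategy of Proof}
Both theorems will follow from a statement about one closed set, in which no quotient category appears.

\begin{thm}\label{thm:projectors}
Let $\cC=\D(\cY,c)$ and let $\cK$ be a closed union of strata. There are continuous endofunctors $\lambda$ and $\rho$ of $\cC$, with values in ${}^\perp\cC_\cK$ and $\cC_\cK^\perp$ respectively, and morphisms $\lambda\to\Id\to\rho$ whose cones take values in $\cC_\cK$. Both functors preserve coherence. If $\cY$ is quasi-compact, both preserve compactness.
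\end{thm}

Steps 1--3 prove this for $\cC=\D(X'/G,c)$, where $X'$ is saturated in a chart $X/G$ on which $\cK$ is induced by a closed union of strata $K\subseteq T^*X$. Step 4 glues the charts. Section \ref{sec:final} deduces the main theorems.

\subsection{Proof of Theorem \ref{thm:projectors}}
\subsubsection{Step 1: Weakly Equivariant Complexes}

\begin{prop}\label{prop:approx}
For each coherent $M\in\Dw(X)$ there are morphisms of coherent objects $M^\ell\to M\to M^r$, with cones microsupported in $K$, such that
\[
\Hom(M^\ell|_{X'},\oblv N)=0=\Hom(\oblv N,M^r|_{X'})
\]
for every saturated $X'$ and every $N\in\D(X'/G,c)_K$.
\end{prop}

\begin{proof}
Choose a lattice $\wt M$. Apply Proposition \ref{prop:truncate} to $\gr\wt M$, with $W=T^*X$ and $w$ as in \eqref{eq:w}. All the $A(-n)$ are low, so Proposition \ref{prop:lift} lifts the resulting triangle. Setting $\hbar=1$ gives a morphism $M\to M^r$ with cone microsupported in $K$, and $M^r\in\cL_w(X)$ by Lemmas \ref{lem:top}(1) and \ref{lem:compare}. Since coherent objects extend from $X'$ to $X$, every coherent object of $\Dw(X')$ likewise maps to an object of $\cL_w(X')$ with cone microsupported in $K$.

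Suppose first that $N$ is coherent. Let $Q=M^r|_{X'}$ and let $f\colon\oblv N\to Q$ be a morphism. Choose $\cone(f)\to Q'$ as above, with $Q'\in\cL_w(X')$, and let $g$ be the composite $Q\to\cone(f)\to Q'$. The cone of $g$ lies in $\cL_w(X')$ and is microsupported in $K$. By Corollary \ref{cor:vanish}, $\coind g$ is an isomorphism. As $gf=0$, adjunction gives $f=0$. The same holds for shifts of $N$, so $\Hom(\oblv N,Q)=0$.

Next put $M^\ell=\vD((\vD M)^r)$, where $(\vD M)^r$ is formed for the twist $-c$. For coherent $N$, the cohomologies of $\vD\oblv N$ are $(G,-c)$-equivariant and microsupported in $K$. Therefore
\[
\Hom(M^\ell|_{X'},\oblv N)=\Hom(\vD\oblv N,(\vD M)^r|_{X'})=0 .
\]

Both vanishing statements are stable under colimits in $N$, because $M^\ell|_{X'}$ is compact. So they hold for $N$ in the heart, then for bounded $N$, and then for $N=\varinjlim\tau^{\le n}N$ bounded below. Finally, $\tau^{\le-n}N$ does not contribute to a given cohomology group of either $\Hom$ complex when $n$ is large. This is because $\Hom(M^\ell|_{X'},-)$ has finite amplitude and $M^r$ is bounded.
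\end{proof}

\subsubsection{Step 2: Existence and Compactness}
We use a standard observation. Let $\mathcal A$ and $\mathcal B$ be triangulated subcategories of $\cC$, closed under direct sums, with $\Hom(\mathcal A,\mathcal B)=0$. A triangle $A\to N\to B$ with $A\in\mathcal A$ and $B\in\mathcal B$ is unique and functorial in $N$ when it exists. The objects $N$ that admit one are closed under shifts, cones and direct sums. So if a set of compact generators admits such triangles, then every object does, and $A$ and $B$ are continuous in $N$.

Let $M$ run over the coherent objects of $\Dw(X)$, and suppress restriction to $X'$ from the notation. By Proposition \ref{prop:approx} and adjunction,
\[
\ind M^\ell\in{}^\perp\cC_K,\qquad\coind M^r\in\cC_K^\perp .
\]
Apply the observation to $({}^\perp\cC_K,\cC_K)$ and the maps $\ind M^\ell\to\ind M$. This gives $\lambda$.

The cones $T_M$ of these maps are compact in $\cC$ and lie in $\cC_K$. They generate $\cC_K$, since $\Hom(T_M,N)=\Hom(\ind M,N)$ for $N\in\cC_K$. Hence $\cC_K^\perp$ is closed under direct sums. Apply the observation to $(\cC_K,\cC_K^\perp)$ and the maps $\coind M\to\coind M^r$. This gives $\rho$. By construction,
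\begin{equation}\label{eq:generators}
\lambda(\ind M)=\ind M^\ell,\qquad\rho(\coind M)=\coind M^r .
\end{equation}
Each functor takes a set of compact generators to compact objects, so it preserves compactness.

\subsubsection{Step 3: Coherence}
The functor $\Phi=\ind\circ\oblv$ is left adjoint to $\Phi'=\coind\circ\oblv$, and both preserve $\cC_K$. So $\Phi$ preserves ${}^\perp\cC_K$ and $\Phi'$ preserves $\cC_K^\perp$. By uniqueness of the triangles, $\Phi\lambda\cong\lambda\Phi$ and $\Phi'\rho\cong\rho\Phi'$.

Let $N$ be coherent. Then $\Phi N$ is compact. By Step 2, $\Phi\lambda N\cong\lambda\Phi N$ is compact, hence coherent. The unit and counit exhibit $\oblv\lambda N$ as a direct summand of $\oblv\Phi\lambda N$, so $\lambda N$ is coherent. The same argument with $\Phi'$ shows that $\rho N$ is coherent.

\subsubsection{Step 4: Gluing}
By \eqref{eq:generators} and continuity, ${}^\perp\cC_K$ is generated under colimits by the objects $\ind M^\ell|_{X'}$, and $\cC_K^\perp$ by the objects $\coind M^r|_{X'}$. Here $M^\ell$ and $M^r$ do not depend on $X'$. So restriction to a smaller saturated set preserves both orthogonals. It also preserves $\cC_K$, and therefore commutes with $\lambda$ and $\rho$.

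By Zariski descent, $\D(\cY,c)$ is the limit of the categories $\D(\cY_I,c)$ over the finite intersections $\cY_I$ of charts. For $I\subseteq I'$, both $\cY_I$ and $\cY_{I'}$ are saturated in any chart belonging to $I$. Hence the morphisms $\lambda\to\Id\to\rho$ pass to the limit. The required orthogonality holds because $\Hom$ in the limit is the limit of the $\Hom$ complexes. Continuity, coherence and microsupport are checked on charts.

If $\cY$ is quasi-compact, use finitely many charts. An object is then compact if and only if its restrictions to all $\cY_I$ are, since restriction has a continuous right adjoint and the limit is finite. This proves Theorem \ref{thm:projectors}. \hfill\qedsymbol

\subsection{Passage to Quotient Categories}\label{sec:final}
Let $q\colon\cC\to\D(\cU,c)$ and $q'=j^*q$ be the quotient functors. Let $\lambda',\rho'$ be the functors of Theorem \ref{thm:projectors} for $\cK'$. They annihilate $\cC_{\cK'}$, so there are continuous functors $j_!$ and $j_*$ with
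\[
j_!q'=q\lambda',\qquad j_*q'=q\rho' .
\]
Neither $q$ nor $q'$ changes $\Hom$ complexes out of ${}^\perp\cC_{\cK'}$ or into $\cC_{\cK'}^\perp$. Thus
\[
\Hom(q\lambda'M,qN)=\Hom(\lambda'M,N)=\Hom(q'M,q'N),
\]
so $j_!$ is left adjoint to $j^*$. In the same way $j_*$ is right adjoint to $j^*$. Both are fully faithful, since $q'\lambda'\cong q'\cong q'\rho'$.

The cone of $j_!j^*\to\Id$ and the fiber of $\Id\to j_*j^*$ take values in the kernel of $j^*$. Write them as $i_*i^*$ and $i_*i^!$. The images of $j_!$ and $j_*$ are left and right orthogonal to this kernel, so $i^*$ and $i^!$ are left and right adjoint to $i_*$. This proves Theorem \ref{thm:recollement} and parts (1) and (2) of Theorem \ref{thm:main}.

The formulas show that all six functors are continuous and preserve coherence. Each of $j_!,j^*,i^*,i_*$ has a continuous right adjoint, so it preserves compactness. The same holds for $q$, which is the functor $j^*$ of the pair $\emptyset\subseteq\cK$.

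Finally, let $\cY$ be quasi-compact and let $q'M$ be compact. Then $\lambda'M$ is compact, because it corepresents $\Hom(q'M,q'(-))$. Hence $j_*q'M=q\rho'\lambda'M$ is compact. The triangle $i_*i^!\to\Id\to j_*j^*$ now shows that $i^!$ preserves compactness. This completes the proof of Theorem \ref{thm:main}. \hfill\qedsymbol

\section{Stacks with Several Charts}\label{sec:examples}
We close by showing that the provisos in the introduction cannot be removed. In the examples $c=0$ and $\cK=\emptyset$.

\begin{example}[Quasi-compactness]
Glue countably many copies of $\bA^1/\Gm$ along their open points. Stratify each $T^*\bA^1$ with semistable locus $\{x\ne0\}$; the overlaps are then saturated. Let $\cK'$ be the union of the unstable strata, so that $j^*$ is restriction to the open point.

The object $\C$ on that point is compact. But $j_*\C$ is $\C[x^{\pm1}]$ on each chart, so it surjects onto the direct sum of the delta modules at all the closed points. This map factors through no finite subsum, so $j_*\C$ is not compact. Neither is $i^!j_!\C$, by the triangle $i_*i^!j_!\C\to j_!\C\to j_*\C$.

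Boundedness must also be understood chart by chart. On $\coprod_n\bA^n/\Gm$, the direct image of $\cO$ from the complement of the origins has nonzero $H^{n-1}$ for every $n\geq1$.
\end{example}

\begin{example}[Matching of limit maps]
Let $X=\bA^2\sm\{0\}$, with coordinates $x,b$, and let $\Gm$ scale $x$. Cover $\cY=X/\Gm$ by the charts $\{b\ne0\}/\Gm$ and $\{x\neq0\}/\Gm\cong\bA^1$. Let $\cK'=\{\xi=0\}$, where $\xi$ is the symbol of $\partial_x$. On the first chart $\cK'$ is the unstable stratum for a character of $\Gm$. On the second it is the only stratum of the trivial stratification. So the partitions match on the overlap, but the overlap is not saturated in the first chart.

Consider the restrictions to $X$ of the modules
\[
M=\delta_0\boxtimes\D_{\bA^1},\qquad M'=(\D_{\bA^1}/\D_{\bA^1}x\partial_x)\boxtimes\D_{\bA^1}[b^{-1}].
\]
Then $M$ is coherent and $M'$ is not. There is an embedding $M\subseteq M'$ whose quotient $\cO\boxtimes\D_{\bA^1}[b^{-1}]$ is microsupported in $\cK'$.

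On $\{b\ne0\}$, the operator $\partial_x$ is injective on $M'$. On the other hand, it is locally nilpotent on any equivariant module microsupported in $\cK'$, since the weights of a coherent such module are bounded on the side toward which $\partial_x$ moves them. As $M'$ has no $b$-torsion, it has no nonzero submodule microsupported in $\cK'$. Therefore $M'$ embeds in $H^0(j_*j^*M')=H^0(j_*j^*M)$, and $j_*$ does not preserve coherence.
\end{example}

\end{document}
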